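\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb{R}}
\def\A{\mathcal{A}}
\def\R{\mathcal{R}}
\def\Rel{\operatorname{Rel}}
\def\grad{\operatorname{grad}}
\def\cyc{\mathrm{cyc}}

\title{The degree principle for finite reflection groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every value of the first $k$ basic invariants of an irreducible finite reflection group is attained on a $k$-dimensional intersection of reflecting hyperplanes. This was conjectured by Friedl, Riener, and Sanyal; we prove the remaining cases $H_4$, $E_6$, $E_7$, and $E_8$. Hence invariant equations and inequalities of bounded degree can be tested on such subspaces, also for polar representations. Unlike for the symmetric group, the level sets of the first $k$ invariants may be disconnected in the orbit space. It follows that the orbit spaces of $E_6$, $E_7$, and $E_8$ are not Whitney $1$-regular.
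\end{abstract}

\maketitle

\section{Introduction}

Friedl, Riener, and Sanyal \cite{FRS} posed the following problem. Let $G$ be an irreducible finite reflection group on a Euclidean space $V$ of dimension $n$, and let $\sigma_1,\ldots,\sigma_n$ be homogeneous generators of $\RR[V]^G$, ordered by degree. Call an intersection of reflecting hyperplanes a \emph{flat}. Suppose that a non-empty real variety in $V$ is defined by polynomials in $\sigma_1,\ldots,\sigma_k$. Must it meet a flat of dimension $k$? They conjectured that it must. The number $k$ cannot be lowered, since $\sigma_1,\ldots,\sigma_k$ are algebraically independent.

For the symmetric group this is a statement about polynomials with only real roots. If the first $k$ coefficients of such a monic polynomial are prescribed, then the others can be chosen so that all roots are real and at most $k$ of them are distinct. This is the \emph{degree principle} of Timofte \cite{Timofte}; see also Riener \cite{Riener}. The geometry behind it had been studied by Arnold \cite{Arnold}, Givental \cite{Givental2}, and Kostov \cite{Kostov}. They showed that the level sets of the first $k$ power sums in a chamber are contractible or empty.

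The conjecture was proved in \cite{FRS} for the infinite families, for $H_3$, and for $F_4$. That paper also contains the case $k=n-1$ for all groups, computational evidence for $H_4$, and weaker bounds obtained from parabolic subgroups. Related results on test sets for non-negativity are due to Acevedo and Velasco \cite{AV}. To our knowledge the conjecture has remained open for $H_4$, $E_6$, $E_7$, and $E_8$.

Here we settle these four cases, and thereby the conjecture (theorem \ref{main}). For these groups we show more: every connected component of the variety meets a flat of dimension $k$.

In section \ref{secwhitney} we use the device by which Kriegl, Losik, Michor, and Rainer \cite{KLMR} passed from the symmetric group to an arbitrary finite group in the problem of lifting curves over invariants. The numbers $\langle w|x\rangle$, with $w$ running through a fixed orbit, are the roots of a real-rooted polynomial whose coefficients are invariants of $x$. In \cite{KLMR} this \emph{resolvent} carries a bound for the derivatives of roots back to $V$. Our proof of the conjecture uses an analogue of the operation of multiplying by powers of the roots, which underlies the Vandermonde determinant. The analogue is a family of operators, the Hessians of the invariants, which act on the linear relations among the gradients of the $\sigma_i$ (see \ref{resolvent} and \ref{operators}). We say that $G$ has \emph{property $(\R)$} if these operators produce sufficiently many relations from a given one (section \ref{secR}).

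Property $(\R)$ is weaker by one dimension than what the Vandermonde determinant gives, and for $E_6$ the loss does occur. So the usual proof, which maximizes $\sigma_{k+1}$ on a level set, does not apply as it stands. We make up for the loss by Morse theory on all faces of a chamber. Property $(\R)$ implies that the generic level sets in each face have no homology in positive degrees (section \ref{sechom}), and this forces them to reach a flat of dimension $k$ (section \ref{secprinciple}). In section \ref{secexc} we verify property $(\R)$ for the four groups. No computer calculation is involved.

Section \ref{secwhitney} shows that connectedness, in contrast, does not survive. Using the resolvent of degree $27$ we exhibit a level set for $E_6$ which is disconnected in the orbit space. Kostov \cite{Kostov} proved that the orbit space of the symmetric group is Whitney $1$-regular. The same question for other reflection groups arises in Barban\c{c}on's work on Chevalley's theorem in class $C^r$ \cite{Bar1}, and an affirmative answer for all of them is asserted in \cite{Bar2}. Our example shows that the answer is negative for $E_6$, $E_7$, and $E_8$ (theorem \ref{whitney}).

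We leave open whether the half degree principle extends to these groups; cf.\ \cite{AV}.

\section{Preliminaries}

\subsection{The setting}\label{setting}
Let $G\subseteq O(V)$ be a finite reflection group, $n=\dim V$, and let $\langle\ |\ \rangle$ be the inner product. Unless stated otherwise $G$ is irreducible. We refer to \cite{Humphreys} for the standard facts.

The algebra $\A=\RR[V]^G$ has algebraically independent homogeneous generators $\sigma_1,\ldots,\sigma_n$ of degrees $2=d_1\le\cdots\le d_n=h$, and $d_i+d_{n+1-i}=h+2$. We take $\sigma_1(x)=\langle x|x\rangle$ and put
\[
\sigma^{[k]}=(\sigma_1,\ldots,\sigma_k):V\to\RR^k,\qquad \sigma=\sigma^{[n]}.
\]
These maps are proper, and $\sigma$ identifies $V/G$ with $\sigma(V)$. Let $\A_+$ be the ideal of invariants vanishing at $0$. A homogeneous element of $\A_+$ is \emph{indecomposable} if it does not lie in $\A_+^2$.

We write $\theta_i=\grad\sigma_i$, and $S_i(x):V\to V$ for the Hessian of $\sigma_i$ at $x$. The determinant of $\theta_1,\ldots,\theta_n$ is a non-zero multiple of the product of the linear forms defining the reflecting hyperplanes.

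The space $V$ itself counts as a flat. The union of the flats of dimension at most $k$ is denoted by $V_k$. A \emph{face} is a closed face of a closed chamber. Finally, $\RR^j$ is viewed as the span of the first $j$ standard basis vectors $e_1,\ldots,e_j$ of $\RR^n$.

\subsection{Isotropy groups}\label{isotropy}
The smallest flat $L_x$ containing $x$ is the fixed space of the isotropy group $G_x$. For a flat $L$ put $L^\circ=\{x:L_x=L\}$. The group $G_x$ is a reflection group which depends only on $L_x$, and $L_x^\perp$ is the orthogonal sum of the spaces $U$ on which its irreducible factors act. We call these spaces the \emph{components} of $L_x^\perp$. They are pairwise non-isomorphic irreducible $G_x$-modules.

For $b\in\RR^n$ the symmetric operator $\sum_i b_iS_i(x)$ commutes with $G_x$. So it preserves $L_x$ and acts on each component $U$ by a scalar $\lambda_U(x,b)$. The space of \emph{relations} at $x$ is
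\[
\Rel_x=\Big\{b\in\RR^n:\sum_i b_i\theta_i(x)=0\Big\}.
\]

\begin{lemma*}
The vectors $\theta_i(x)$ span $L_x$, so that $\dim\Rel_x=n-\dim L_x$. For each component $U$ the linear form $\lambda_U(x,\cdot)$ is non-zero on $\Rel_x$.
\end{lemma*}

\proof
Each $\theta_i(x)$ is fixed by $G_x$ and so lies in $L_x$. Let $\varphi$ be a $G_x$-invariant polynomial. Choose a polynomial which has the $2$-jet of $\varphi\circ g^{-1}$ at $g.x$, for every $g\in G$, and average it over $G$. The result is an invariant $\Phi\circ\sigma$ with the same $2$-jet at $x$ as $\varphi$. Put $b=\grad\Phi(\sigma(x))$. By the chain rule, $\grad\varphi(x)=\sum b_i\theta_i(x)$, and the Hessian of $\varphi$ at $x$ agrees with $\sum b_iS_i(x)$ on $L_x^\perp$. Apply this to $\varphi=\langle u|\cdot\rangle$ with $u\in L_x$, and to the squared norm of the projection onto $U$.
\endproof

\subsection{The resolvent}\label{resolvent}
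Fix $v\ne0$. As in \cite{KLMR}, section 8, consider the linear forms $F_w(x)=\langle w|x\rangle$ for $w\in G.v$, and the polynomial $\prod_w(t-F_w(x))$. The power sums of its roots,
\[
p_d=\sum_{w\in G.v}F_w^d,
\]
are invariants. For $E_6$, $E_7$, $E_8$ the smallest non-zero orbits have $27$, $56$, $240$ elements, and $p_{d_1},\ldots,p_{d_n}$ then generate $\A$; see \cite{Mehta}. The Hessian of $p_d$ at $x$ is
\[
u\longmapsto d(d-1)\sum_w F_w(x)^{d-2}F_w(u)\,w.
\]
Up to a factor, it embeds $V$ into $\RR^{G.v}$, multiplies each coordinate by a power of the corresponding root, and projects back to $V$.

For the permutation representation of the symmetric group no projection is needed. There a relation among the gradients of the power sums is a polynomial in $t$ which vanishes at all roots, and its multiples are again relations. Counting them bounds the number of distinct roots. We now do the same for $G$. In this form the construction works for any choice of generators.

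\subsection{The operators $M_i$}\label{operators}
By Solomon's theorem \cite{Solomon}, the $G$-equivariant polynomial vector fields on $V$ form a free $\A$-module with basis $\theta_1,\ldots,\theta_n$. Hence
\begin{equation}\label{eqm}
S_i\theta_j=\sum_{l}m_{ij}^l\,\theta_l,
\end{equation}
where $m_{ij}^l\in\A$ is homogeneous of degree $d_i+d_j-2-d_l$, and zero if this number is negative. Define $M_i(x):\RR^n\to\RR^n$ by $M_i(x)e_j=\sum_l m_{ij}^l(x)e_l$. Applying $S_i(x)$ to a relation gives
\begin{equation}\label{eqrel}
M_i(x)\Rel_x\subseteq\Rel_x .
\end{equation}
The \emph{order} of $0\ne b\in\RR^n$ is the largest degree $d_j$ with $b_j\ne0$.

\begin{lemma*}
Assume that the degrees are pairwise distinct and that $d_i+d_j-2=d_l$. The constant $m_{ij}^l$ is non-zero if and only if $\langle\theta_i|\theta_j\rangle$ is indecomposable. In that case $M_i(x)$ maps each vector of order $d_j$ to a vector of order $d_l$.
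\end{lemma*}

\proof
Take the inner product of \eqref{eqm} with $x$. Euler's identity gives
\[
(d_i-1)\langle\theta_i|\theta_j\rangle=\sum_r d_r\,m_{ij}^r\,\sigma_r\equiv d_l\,m_{ij}^l\,\sigma_l \mod \A_+^2 .
\]
This is the first assertion. The second follows because $m_{iq}^r=0$ whenever $q\le j$, $r\ge l$, and $(q,r)\ne(j,l)$.
\endproof

\subsection{The known cases}\label{known}
We shall use the following result for the groups not treated below.

\begin{theorem*}[\cite{FRS}]
Let $G$ be of type $A_n$, $B_n$, $D_n$, $I_2(m)$, $H_3$, or $F_4$, and let $1\le k\le n$. Every non-empty real variety defined by polynomials in $\sigma_1,\ldots,\sigma_k$ meets $V_k$.
\end{theorem*}

\section{Property $(\R)$}\label{secR}

\subsection{Property $(\R)$}\label{propR}
An irreducible reflection group has \emph{property $(\R)$} if the following holds:
\begin{quote}
For all $x\ne0$, $1\le j\le n$, and $0\ne b\in\RR^j$, the span of $M_1(x)b,\ldots,M_n(x)b$ has dimension at least $n-j$.
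\end{quote}

\begin{example*}
Let the symmetric group act on the hyperplane $\sum x_i=0$ in $\RR^{n+1}$, and let $\sigma_i$ be the $(i+1)$-st power sum of the coordinates. If $i+j-1\le n$, then $\langle\theta_i|\theta_j\rangle\equiv(i+1)(j+1)\sigma_{i+j-1}$ modulo $\A_+^2$. By lemma \ref{operators} the span in question has dimension at least $n-j+1$, one more than required.
\end{example*}

Property $(\R)$ and \eqref{eqrel} show that $\dim L_x\le j$ whenever the vectors $\theta_1(x),\ldots,\theta_j(x)$ are linearly dependent. We need this conclusion in a form which is stable under perturbation.

\begin{proposition}\label{stable}
Assume that $G$ has property $(\R)$. Let $Y\subseteq V\setminus\{0\}$ be compact and $1\le j<n$. There is $\epsilon>0$ with the following property. If $x\in Y$, $a\in\RR^n$, $|a|<\epsilon$, $\mu\in\RR^j$, and $e_{j+1}+a-\mu\in\Rel_x$, then $\dim L_x\le j+1$.
\end{proposition}

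\proof
Otherwise there are $x_\nu\in Y$ with $\dim L_{x_\nu}>j+1$ and relations $b_\nu=e_{j+1}+a_\nu-\mu_\nu$ at $x_\nu$ with $a_\nu\to0$. Note that $|b_\nu|\ge1-|a_\nu|$. Along a subsequence, $x_\nu\to x\in Y$ and $b_\nu/|b_\nu|\to b$, where $b$ is a unit vector in $\RR^{j+1}$. The vectors $M_i(x)b$ span a space of dimension at least $n-j-1$. Rank is lower semicontinuous, so the same is true of the vectors $M_i(x_\nu)b_\nu$ for large $\nu$. They lie in $\Rel_{x_\nu}$ by \eqref{eqrel}. This contradicts lemma \ref{isotropy}.
\endproof

\section{The homology of level sets}\label{sechom}

Homology is taken with coefficients in $\mathbb Z/2$. For $y\in\RR^k$ and $j\le k$ put
\[
Y_j=\{x\in V:\sigma^{[j]}(x)=(y_1,\ldots,y_j)\}.
\]
We call $y$ \emph{generic} if $(y_1,\ldots,y_j)$ is a regular value of $\sigma^{[j]}|_L$ for every $j\le k$ and every flat $L$. By Sard's theorem almost every $y$ is generic. For generic $y$ the set $Y_j$ is a compact $G$-invariant submanifold of $V\setminus\{0\}$, and $Y_j\cap L$ is empty or a manifold of dimension $\dim L-j$. For $x\in Y_j$ we have
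\begin{equation}\label{eqsplit}
T_xY_j=T_x(Y_j\cap L_x)\oplus L_x^\perp .
\end{equation}

\begin{lemma}\label{perturb}
Assume that $G$ has property $(\R)$. Let $1\le j<n$, let $y\in\RR^{j+1}$ be generic, and put $Y=Y_j$ and $c=y_{j+1}$. There is a smooth $G$-invariant function $f$ on $Y$ such that:
\begin{enumerate}
\item $c$ is a regular value of $f$, and $f-c$ has everywhere the same sign as $\sigma_{j+1}-c$;
\item all critical points of $f$ are non-degenerate;
\item $\dim(Y\cap L_x)\le1$ for every critical point $x$ of $f$.
\end{enumerate}
\end{lemma}

\proof
For $a\in\RR^n$ let $f_a$ be the restriction of $\sigma_{j+1}+\sum a_i\sigma_i$ to $Y$. A point $x$ is critical for $f_a$ if and only if $b=e_{j+1}+a-\mu\in\Rel_x$ for some $\mu\in\RR^j$. So $f_a$ satisfies (3) for all small $a$, by proposition \ref{stable}.

We claim that $f_a$ satisfies (2) for almost all $a$. Fix a flat $L$ of dimension $m$. At a critical point $x\in Y\cap L^\circ$ the Hessian of $f_a$ is the restriction of the form given by $\sum b_iS_i(x)$. With respect to \eqref{eqsplit} it is the direct sum of the Hessian of $f_a|_{Y\cap L^\circ}$ and of the scalars $\lambda_U(x,b)$.

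By lemma \ref{isotropy}, $\sigma$ is an immersion on $Y\cap L^\circ$. Almost every linear function on $\RR^n$ restricts to a Morse function on a given immersed manifold. This takes care of the first summand. By the same lemma, for each component $U$ the set
\[
\{(x,b):x\in Y\cap L^\circ,\ b\in\Rel_x,\ \lambda_U(x,b)=0\}
\]
is a vector bundle of rank $n-m-1$ over a manifold of dimension $m-j$. The corresponding parameters $a=b+\mu-e_{j+1}$, with $\mu\in\RR^j$, thus form a smooth image of a manifold of dimension $n-1$. This is a null set, and the claim follows.

Choose $\delta>0$ such that $\sigma_{j+1}|_Y$ has no critical value in $[c-2\delta,c+2\delta]$. Let $\chi:\RR\to[0,1]$ be smooth, equal to $0$ on $[c-\delta,c+\delta]$ and to $1$ outside $(c-2\delta,c+2\delta)$. Put
\[
f=\sigma_{j+1}+\chi(\sigma_{j+1})\sum_i a_i\sigma_i .
\]
For small $a$ this function satisfies (1) and has no critical point where $|\sigma_{j+1}-c|\le2\delta$. Elsewhere it equals $f_a$. So almost every small $a$ will do.
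\endproof

\begin{lemma}\label{morse}
Let $Y$, $c$, and $f$ be as in lemma \ref{perturb}. Let $K$ be a face, $Z=Y\cap K$, and let $Z^-$ and $Z^+$ be the parts of $Z$ where $f\le c$ and $f\ge c$. Then $H_i(Z,Z^\pm)=0$ for all $i\ge2$.
\end{lemma}

\proof
We treat $Z^-$; for $Z^+$ replace $f$ by $-f$. Write $Z^t=Z\cap\{f\le t\}$. The gradient flow of $f$ on $Y$ commutes with $G$. So it preserves every $Y\cap L^\circ$, and hence the compact set $Z$. The deformations of Morse theory are made along this flow (e.g.\ \cite{Chang}, chapter I), and they therefore restrict to $Z$. Thus $Z^t$ keeps its homotopy type between critical values, and for a critical value $t$ and small $\eta>0$
\[
H_i(Z^{t+\eta},Z^{t-\eta})\cong\bigoplus_x H_i(Z^t,Z^t\setminus\{x\}).
\]
Here $x$ runs through the critical points in $Z$ with $f(x)=t$. By the exact sequences of triples, it suffices to show that each summand vanishes for $i\ge2$.

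Fix such a point $x$ and put $T=T_x(Y\cap L_x)$, so that $\dim T\le1$. The equivariant Morse lemma (\cite{Wasserman}, lemma 4.1) provides a $G_x$-equivariant chart of $Y$ at $x$, with values in $T_xY$ and tangent to the identity, in which $f-t$ is a non-degenerate invariant quadratic form. By \eqref{eqsplit} this form is
\[
Q=q+\sum_U\lambda_U\,|u_U|^2,
\]
where $q$ is a form on $T$, $u_U$ is the coordinate in the component $U$, and $\lambda_U\ne0$. The chart preserves the fixed set of each reflection in $G_x$ and each of its two sides. So near $x$ the set $Z$ corresponds to the cone $E=T\times\prod_UK_U$, where $K_U$ is a face of a chamber in $U$.

Let $T_-=T$ if $q$ is negative definite, and $T_-=\{0\}$ otherwise. Put
\[
E_-=T_-\times\prod_{\lambda_U<0}K_U .
\]
Shrinking the remaining coordinates to zero deforms $(E\cap\{Q\le0\})\setminus\{0\}$ onto $E_-\setminus\{0\}$. Since $E\cap\{Q\le0\}$ is contractible, excision gives
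\[
H_i(Z^t,Z^t\setminus\{x\})\cong H_{i-1}(E_-\setminus\{0\})\qquad(i\ge2).
\]
Suppose that some $K_U$ with $\lambda_U<0$ contains a vector $u\ne0$. Then $-u\notin E_-$, so $E_-\setminus\{0\}$ is star-shaped with respect to $u$. Otherwise $E_-=T_-$ is a point or a line. In either case $E_-\setminus\{0\}$ has no homology in positive degrees.
\endproof

\begin{theorem}\label{acyclic}
Assume that $G$ has property $(\R)$. Let $1\le k\le n$ and let $y\in\RR^k$ be generic. Then $H_i(Y_k\cap K)=0$ for every face $K$ and all $i\ge1$.
\end{theorem}

\proof
We prove the assertion for $Y_j$ by induction on $j$. The set $Y_1\cap K$ is empty or a spherical simplex.

Suppose that $Z=Y_j\cap K$ has no homology in positive degrees, and use the notation of lemma \ref{morse}. For $i\ge1$ the outer terms of the exact sequence
\[
H_{i+1}(Z,Z^\pm)\longrightarrow H_i(Z^\pm)\longrightarrow H_i(Z)
\]
vanish, so $H_i(Z^\pm)=0$. By lemma \ref{perturb}(1), the sets $Z^\pm$ are compact and semialgebraic, their union is $Z$, and their intersection is $Y_{j+1}\cap K$. The Mayer--Vietoris sequence
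\[
H_{i+1}(Z)\longrightarrow H_i(Y_{j+1}\cap K)\longrightarrow H_i(Z^-)\oplus H_i(Z^+)
\]
completes the induction.
\endproof

The theorem makes no claim about $H_0$. We shall see in section \ref{secwhitney} that the level sets can be disconnected.

\section{The degree principle}\label{secprinciple}

\begin{theorem}\label{conditional}
Assume that $G$ has property $(\R)$, and let $1\le k\le n$. Then every connected component of every fiber of $\sigma^{[k]}$ meets $V_k$.
\end{theorem}

\proof
First let $X$ be a component of the fiber $Y_k$ over a generic value. Choose a face $K$ of least dimension $m$ which meets $X$, and a component $X_0$ of $Y_k\cap K$ contained in $X$. Then $X_0$ lies in the relative interior of $K$. So it is a compact manifold without boundary of dimension $m-k$, and $H_{m-k}(X_0)\ne0$. Theorem \ref{acyclic} yields $m=k$.

Now let $X$ be the component through an arbitrary point $x$ of its fiber. The map $\sigma^{[k]}$ is a submersion off the reflecting hyperplanes. Hence there are points $x_\nu\to x$ for which $\sigma^{[k]}(x_\nu)$ is generic. Let $X_\nu$ be the component through $x_\nu$ of its fiber. These sets are compact, connected, and uniformly bounded, and each meets $V_k$. A subsequence converges in the Hausdorff metric. The limit is connected, contains $x$, and lies in the fiber through $x$; so it lies in $X$. It meets the closed set $V_k$.
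\endproof

\section{The groups $H_4$, $E_6$, $E_7$, and $E_8$ have property $(\R)$}\label{secexc}

In this section $G$ is one of these four groups. Their degrees are pairwise distinct, so we use them as labels: $\sigma_{(d)}$ is the generator of degree $d$, and similarly for $\theta_{(d)}$, $S_{(d)}$, and $M_{(d)}$. The inner product is extended bilinearly to $V\otimes\mathbb C$.

\subsection{Regular numbers}\label{regular}
A number $e$ is \emph{regular} if some element of $G$ has an eigenvector $z\in V\otimes\mathbb C$ which lies on no reflecting hyperplane and whose eigenvalue is a primitive $e$-th root of unity. By Springer's classification \cite{Springer}, the numbers in the last column of the following table are regular.

\begin{center}
\begin{tabular}{|l||l|l|}
\hline
$G$ & degrees & regular numbers used\\
\hline\hline
$H_4$ & $2,12,20,30$ & $30$\\
\hline
$E_6$ & $2,5,6,8,9,12$ & $8,12$\\
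\hline
$E_7$ & $2,6,8,10,12,14,18$ & $14,18$\\
\hline
$E_8$ & $2,8,12,14,18,20,24,30$ & $20,24,30$\\
\hline
\end{tabular}
\end{center}

For each listed number $e$ the degrees are pairwise incongruent modulo $e$.

\begin{lemma*}
Let $e$ be a number in the last column and $z$ a corresponding eigenvector.
\begin{enumerate}
\item A homogeneous invariant whose degree is not divisible by $e$ vanishes at $z$.
\item If $d$ and $d'$ are degrees and $e$ divides $d+d'-2$, then $\langle\theta_{(d)}|\theta_{(d')}\rangle(z)\ne0$.
\end{enumerate}
\end{lemma*}

\proof
If $g.z=\zeta z$ and $p$ is an invariant of degree $r$, then $p(z)=\zeta^rp(z)$. This gives (1). The vectors $\theta_i(z)$ form a basis of $V\otimes\mathbb C$. By (1) and the incongruence of the degrees, $\theta_{(d)}(z)$ is orthogonal to all of them except possibly $\theta_{(d')}(z)$. Since the form is non-degenerate, (2) follows.
\endproof

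The next lemma is essentially known. For $d+d'-2=h$ it goes back to \cite{SYS}, and in type $E$ it follows from Givental's description of the linearized convolution of invariants \cite{Givental1}. We give a direct proof.

\begin{lemma}\label{indec}
If $d$, $d'$, and $d+d'-2$ are degrees of $G$, then $\langle\theta_{(d)}|\theta_{(d')}\rangle$ is indecomposable.
\end{lemma}

\proof
If $d=2$ or $d'=2$, this is Euler's identity. Suppose that $e=d+d'-2$ is in the last column of the table. Every decomposable invariant of degree $e$ vanishes at $z$, by lemma \ref{regular}(1), while $\langle\theta_{(d)}|\theta_{(d')}\rangle$ does not. In particular the lemma holds for $e=h$.

Next let $d,d',d''$ be degrees with $d+d'+d''=h+4$. Then $d+d'-2=h+2-d''$ and $d+d''-2=h+2-d'$ are degrees. Let $m'$ be the coefficient of $\theta_{(h+2-d'')}$ in $S_{(d)}\theta_{(d')}$, and $m''$ that of $\theta_{(h+2-d')}$ in $S_{(d)}\theta_{(d'')}$. Both are constants, and all other coefficients lie in $\A_+$. Since $S_{(d)}$ is symmetric,
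\[
m'\langle\theta_{(h+2-d'')}|\theta_{(d'')}\rangle\equiv m''\langle\theta_{(d')}|\theta_{(h+2-d')}\rangle \mod\A_+^2 .
\]
The two inner products are indecomposable, by the case $e=h$. So $m'\ne0$ if and only if $m''\ne0$. By lemma \ref{operators}, the assertion holds for $(d,d')$ if it holds for $(d,d'')$.

Up to order, the pairs not covered by the first paragraph are $(5,6)$ for $E_6$, $(6,6)$ and $(8,6)$ for $E_7$, and $(8,8)$ and $(8,12)$ for $E_8$. They reduce, in this order, to $(5,5)$, $(6,10)$, $(8,8)$, $(8,18)$, and $(8,14)$. The respective values of $e$ are $8$, $14$, $14$, $24$, and $20$, and these are covered.
\endproof

For $E_8$ one further coefficient is needed.

\begin{lemma}\label{e8}
Let $G=E_8$. The coefficient of $\theta_{(20)}$ in $S_{(12)}\theta_{(12)}$ is $\kappa\,\sigma_{(2)}$ with a constant $\kappa\ne0$.
\end{lemma}

\proof
The invariant $\langle\theta_{(12)}|\theta_{(12)}\rangle$ has degree $22$. So it equals $2\kappa\,\sigma_{(2)}\sigma_{(20)}+\Phi$, where $\kappa\in\RR$ and $\Phi$ is a polynomial without linear terms in the generators of degree at most $18$. Half its gradient is $S_{(12)}\theta_{(12)}$. Hence the coefficient in question is $\kappa\,\sigma_{(2)}$.

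Let $z$ be an eigenvector for $e=20$. If $\kappa=0$, then $S_{(12)}\theta_{(12)}$ vanishes at $z$, by lemma \ref{regular}(1). On the other hand, the coefficients of $S_{(12)}\theta_{(20)}$ have the degrees $28,22,18,16,12,10,6,0$. All but the last vanish at $z$. The last one is a constant $m\ne0$, by lemmas \ref{indec} and \ref{operators}. Therefore, at $z$,
\[
\langle S_{(12)}\theta_{(12)}|\theta_{(20)}\rangle=\langle\theta_{(12)}|S_{(12)}\theta_{(20)}\rangle=m\,\langle\theta_{(12)}|\theta_{(30)}\rangle .
\]
This is non-zero by lemma \ref{regular}(2), as $20$ divides $12+30-2$. So $\kappa\ne0$.
\endproof

\begin{theorem}\label{haveR}
The groups $H_4$, $E_6$, $E_7$, and $E_8$ have property $(\R)$.
\end{theorem}

\proof
Let $x\ne0$ and let $b$ have order $d_j$. Vectors of different orders are linearly independent. So it is enough to find $n-j$ different orders among the vectors $M_{(d)}(x)b$.

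By lemmas \ref{indec} and \ref{operators}, $M_{(d)}(x)b$ has order $d+d_j-2$ whenever this number is a degree. For $j=1$ all degrees arise in this way. For $j\ge n-1$ the choice $d=2$ suffices. If $G=E_8$ and $d_j=12$, then in addition $M_{(12)}(x)b$ has order $20$. Indeed, its coordinates of degree above $20$ vanish, and by lemma \ref{e8} its coordinate of degree $20$ is $\kappa\,|x|^2b_j\ne0$. The following table lists the orders obtained for $2\le j\le n-2$; the additional one is starred.

\begin{center}
\begin{tabular}{|l||c|c|l|}
\hline
$G$ & $d_j$ & $n-j$ & orders\\
\hline\hline
$H_4$ & $12$ & $2$ & $12,30$\\
\hline
$E_6$ & $5$ & $4$ & $5,8,9,12$\\
 & $6$ & $3$ & $6,9,12$\\
 & $8$ & $2$ & $8,12$\\
\hline
$E_7$ & $6$ & $5$ & $6,10,12,14,18$\\
 & $8$ & $4$ & $8,12,14,18$\\
 & $10$ & $3$ & $10,14,18$\\
 & $12$ & $2$ & $12,18$\\
\hline
$E_8$ & $8$ & $6$ & $8,14,18,20,24,30$\\
 & $12$ & $5$ & $12,18,20^*,24,30$\\
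 & $14$ & $4$ & $14,20,24,30$\\
 & $18$ & $3$ & $18,24,30$\\
 & $20$ & $2$ & $20,30$\\
\hline
\end{tabular}
\end{center}

Each row contains $n-j$ orders.
\endproof

Theorems \ref{haveR}, \ref{conditional}, and \ref{known} together cover all irreducible groups and prove the conjecture.

\begin{theorem}\label{main}
Let $G$ be an irreducible finite reflection group and $1\le k\le n$. Then
\[
\sigma^{[k]}(V)=\sigma^{[k]}(V_k).
\]
In particular, every non-empty real variety defined by polynomials in $\sigma_1,\ldots,\sigma_k$ meets a flat of dimension $k$. For $H_4$, $E_6$, $E_7$, and $E_8$ each of its connected components does. \qed
\end{theorem}

\begin{corollary}\label{cordeg}
Let $G$ be any finite reflection group, not necessarily irreducible. Let $D\ge1$, and let $k$ be the number of basic invariants of degree at most $D$. For each $x\in V$ there is $x'\in V_k$ such that $p(x)=p(x')$ for all invariants $p$ of degree at most $D$. Thus a system of equations and inequalities between such invariants has a solution in $V$ if and only if it has one in $V_k$.
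\end{corollary}

\proof
Keep the component of $x$ in $V^G$. Apply theorem \ref{main} to each irreducible factor of $G$, with the number of its degrees that are at most $D$. If this number is zero, take the origin. The product of $V^G$ and the resulting flats is a flat of dimension at most $k$.
\endproof

\begin{corollary}
Consider a polar representation of a compact Lie group with a section $V$ on which the generalized Weyl group acts as a reflection group $G$. Let $D$ and $k$ be as in corollary \ref{cordeg}. A solvable system of equations and inequalities between invariants of degree at most $D$ has a solution in $V_k$.
\end{corollary}

\proof
The section meets every orbit, and invariants restrict to $G$-invariants on it.
\endproof

\section{Disconnected level sets and Whitney regularity}\label{secwhitney}

\subsection{The resolvent of $E_6$}\label{e6}
We use the standard model in which $V$ consists of the triples $x=(a,b,c)$ of vectors in $\RR^3$, each with coordinate sum zero. The reflecting hyperplanes are $a_i=a_j$, $b_i=b_j$, $c_i=c_j$ for $i\ne j$, and $a_i+b_j+c_l=0$. The $27$ linear forms
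\[
a_i-b_j,\qquad b_i-c_j,\qquad c_i-a_j
\]
constitute an orbit. Let $p_d$ be their power sums, as in \ref{resolvent}.

Put $\alpha=|a|^2/2$ and $A=a_1a_2a_3$. Define $\beta,B$ and $\gamma,C$ from $b$ and $c$ in the same way. The sums $N_l(a)=\sum_ia_i^l$ are
\begin{gather*}
N_0=3,\quad N_1=0,\quad N_2=2\alpha,\quad N_3=3A,\quad N_4=2\alpha^2,\\
N_5=5\alpha A,\quad N_6=2\alpha^3+3A^2,\quad N_8=2\alpha^4+8\alpha A^2,
\end{gather*}
and $p_d=\sum_{\cyc}\sum_l(-1)^l\binom dlN_{d-l}(a)N_l(b)$. Here $\sum_{\cyc}$ runs over the cyclic permutations of $(a,b,c)$. Let $s,s_2,s_3$ be the elementary symmetric functions of $\alpha,\beta,\gamma$. Expansion gives
\begin{align*}
p_2&=12s,\qquad p_5=60\sum_{\cyc}(\beta-\gamma)A,\\
p_6&=12s^3+24ss_2-144s_3+18\sum_{\cyc}A^2-180\sum_{\cyc}AB,\\
p_8&=12s^4+64s^2s_2+80s_2^2-624ss_3+\sum_{\cyc}(168s-120\alpha)A^2+840\sum_{\cyc}(\gamma-s)AB .
\end{align*}
The invariants of degree $5$ form a line, so $\sigma_{(5)}$ is a multiple of $p_5$. We shall work with the following invariant of degree $8$:
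\begin{equation}\label{eqq}
\begin{split}
P&=p_8-\tfrac{13}{3}\,s\,p_6+45s^4\\
&=5(s^2-4s_2)^2+30\sum_{\cyc}(3s-4\alpha)A^2+60\sum_{\cyc}(14\gamma-s)AB .
\end{split}
\end{equation}

\begin{lemma*}
If $\sigma_{(5)}(x)=\sigma_{(9)}(x)=0$, then $P(x)\ge0$.
\end{lemma*}

\proof
The map $\tau(a,b,c)=(b,a,c)$ is an automorphism of the root system which changes the sign of $p_5$. Since the automorphism group is $G\times\{\pm1\}$, we have $-\tau\in G$. Moreover, $\tau$ fixes points which lie on no reflecting hyperplane. So it preserves some closed chamber, and we may assume that $x$ lies in this chamber. The hypothesis gives $\sigma(-x)=\sigma(x)$, and hence $\tau x\in G.x$. An orbit meets a closed chamber only once. Therefore $\tau x=x$, that is, $a=b$.

For $a=b$ formula \eqref{eqq} reads
\[
P=5\gamma^2(4\alpha-\gamma)^2+960\gamma A^2+120(12\alpha-\gamma)AC+30(6\alpha-\gamma)C^2 .
\]
Define $u\in\RR^3$ by $u_i=c_i^2-2\gamma/3$. From $|c|^2=2\gamma$, $\langle c|u\rangle=3C$, and $|u|^2=2\gamma^2/3$ we obtain
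\[
P=\tfrac{15}{2}\,\big|(8A+C)\,c+(4\alpha-\gamma)\,u\big|^2\ge0 . \qedhere
\]
\endproof

\begin{proposition}\label{disconnected}
Let $G=E_6$, and let $X$ be the fiber of $\sigma^{[4]}$ through
\[
x_0=\big((2,-1,-1),\ (-2,1+\sqrt3,1-\sqrt3),\ (0,0,0)\big).
\]
Then $X=-X$, and $\sigma_{(9)}$ has no zero on $X$. In particular $X/G$ is disconnected.
\end{proposition}

\proof
At $x_0$ we have $(\alpha,\beta,\gamma)=(3,6,0)$ and $(A,B,C)=(2,4,0)$. Hence $p_5(x_0)=0$ and
\[
P(x_0)=405+3240-4320=-675 .
\]
The other components of $\sigma^{[4]}$ have the even degrees $2,6,8$, so $X=-X$. The invariant $P$ is a polynomial in the components of $\sigma^{[4]}$, so $P=-675$ on $X$. By lemma \ref{e6} the odd function $\sigma_{(9)}$ does not vanish on $X$.
\endproof

As a check, the roots of the resolvent at $x_0$ are $4$, $1$, $-2$, $1\pm\sqrt3$, and $-2\pm\sqrt3$, with multiplicities $1$, $8$, $6$, $4$, and $2$. They give $p_2=108$, $p_5=0$, $p_6=11556$, and $p_8=154764$.

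A closed set $X\subseteq\RR^n$ is \emph{Whitney $1$-regular} at one of its points if there is a constant $\Lambda$ such that any two points $y,y'\in X$ near it can be joined in $X$ by a path of length at most $\Lambda|y-y'|$. This property is invariant under local diffeomorphisms of $\RR^n$. For $\sigma(V)$ it therefore does not depend on the choice of generators.

\begin{theorem}\label{whitney}
For $E_6$, $E_7$, and $E_8$ the orbit space $\sigma(V)$ is not Whitney $1$-regular. The property fails at $\sigma(v)$ whenever $G_v$ is of type $E_6$.
\end{theorem}

\proof
First let $G=E_6$, so that $v=0$. By proposition \ref{disconnected} and the properness of $\sigma^{[4]}$, there is $\delta>0$ such that
\[
\max_{i\le4}|\sigma_i(x)-\sigma_i(x_0)|\ge\delta\qquad\text{whenever }\sigma_{(9)}(x)=0 .
\]
Let $0<r<1$. The points $\sigma(rx_0)$ and $\sigma(-rx_0)$ differ only in the coordinate $\sigma_{(9)}$, and their distance is $2r^9|\sigma_{(9)}(x_0)|$. A path in $\sigma(V)$ which joins them contains a point $\sigma(rx)$ with $\sigma_{(9)}(x)=0$. Since $d_4=8$, its length is at least $\delta r^8$. The ratio of length to distance is unbounded as $r\to0$.

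Now let $G$ be $E_7$ or $E_8$. Both have isotropy groups $G_v$ of type $E_6$. Let $\tilde\sigma:V\to\RR^n$ consist of linear coordinates on $L_v$ and of basic invariants of $G_v$ on $L_v^\perp$. Then $\tilde\sigma(V)$ is the product of $\RR^{n-6}$ and the orbit space of $E_6$, so it is not Whitney $1$-regular at $\tilde\sigma(v)$.

We have $\sigma=\Phi\circ\tilde\sigma$ with a polynomial map $\Phi$. Up to a non-zero constant, $(\det d\Phi)\circ\tilde\sigma$ is the product of the linear forms of the reflecting hyperplanes which do not contain $v$. Hence $\Phi$ is a local diffeomorphism at $\tilde\sigma(v)$. Both orbit maps are open onto their images, so $\Phi$ carries the germ of $\tilde\sigma(V)$ at $\tilde\sigma(v)$ onto the germ of $\sigma(V)$ at $\sigma(v)$.
\endproof

\begin{remark*}
The bound $n-j$ in property $(\R)$ cannot be raised to the Vandermonde bound $n-j+1$. On the $4$-dimensional flat $L=\{c=0\}$ of $E_6$, formula \eqref{eqq} gives
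\[
sP-\tfrac1{30}\,p_5^2=5(\alpha-\beta)^2\big(s(\alpha-\beta)^2-6(A+B)^2\big).
\]
The gradient of an invariant is tangent to $L$ along $L$. So the gradient of the left-hand side vanishes at all points of $L$ with $\alpha=\beta$. Where $p_5\ne0$, this is a non-trivial relation among $\theta_1,\ldots,\theta_4$. A generic point of the quadric $\alpha=\beta$ in $L$ satisfies $p_5\ne0$ and lies on no flat of dimension $3$.
\end{remark*}

\end{document}
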